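# Errorless Localization of Transmission Loss Changes in Optical Networks at the Quantum Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Zheng, Chen, Basu and Towsley localize a transmissivity drop in an optical network by running CUSUM on homodyne measurements of squeezed probes. Their scheme handles one faulty link with a known drop. Its delay grows as $\log\gamma$, where $\gamma$ is the mean time to false alarm, and its accuracy is left as a conjecture.

We give a scheme that handles any number of faulty links with unknown drops, never names a healthy link, and has a delay independent of $\gamma$. It works in every connected network with a monitor. For weak changes we also determine the best possible delays. Let $\theta_e$ be the loss change on link $e$, and let $J$ be the quantum Fisher information matrix of the link losses. Up to its boundary, the set of delays $1/(g_e\theta_e^2)$ that can be guaranteed on all links at once is given by $4\,\mathrm{diag}(g)\preceq J$. The converse covers all adaptive quantum strategies as $\gamma\to\infty$. It is exact when changes of either sign must be reported, and within a factor of two when only drops must be. The same characterization for laser light gives the exact quantum speedup over classical probes with arbitrary receivers. We assume pure-loss links and ideal receivers.

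## 1 Introduction

*How quickly can we find the faulty links of an optical network if we may never blame a healthy one?* In this paper we show that a bounded delay suffices, and we compute the best delay for weak faults.

A small increase in loss may indicate a damaged or tapped fiber. Guha et al. [2] showed that squeezing helps a homodyne receiver detect such an increase on a channel. Zheng et al. [1] extended this to networks, where only some nodes, the *monitors*, can send and receive probes. Their algorithm FL-CUSUM has delay $(1+o(1))\log\gamma/D$, where $D$ is a sum of Kullback–Leibler divergences. No rule based on the same homodyne data does better to first order.

This leaves three issues. The scheme requires a single fault of known size. The correctness of the link it names is conjectured rather than proved. Finally, its quantum speedup is measured against laser light with a *homodyne* receiver. On a single channel, laser light with an ideal nulling receiver already has infinite divergence [2], so a ratio of divergences cannot tell us whether quantum probes help when the receiver is unrestricted.

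Nulling alone does not localize, since a click shows only that some link on the probe has changed. We instead balance probes against each other so that the unknown losses of all links but one cancel exactly. A click then proves that this link has changed.

Our contributions are as follows.

- We give an errorless localization scheme with an explicit, finite delay for any number of faults of any size (Theorem 2).
- We bound the delays of every adaptive quantum strategy from below (Theorem 1), and construct a receiver that meets the bound for weak changes (Theorem 3). The lower bound treats each report as a zero of a holomorphic function and counts these zeros.
- We obtain the exact quantum speedup over all schemes that use laser light (Corollary 1).

We describe the probes in § 2, route them in § 3, and state the main results in § 4. We work out the fat-tree network of [1] in § 5, discuss related work in § 6, and conclude in § 7.

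## 2 Quantum and Classical Pulses over a Channel

In this section we consider one pure-loss channel of transmissivity $\eta$.

### 2.1 Preliminaries on pulses

**Classical pulses.** A classical pulse is a coherent state with mean photon number $N$. Its output is

$$|\psi_\eta\rangle=\sum_{k\ge0}\sqrt{f_\eta(k)}\,|k\rangle, \tag{1}$$

where $f_\eta$ is the Poisson law with mean $N\eta$.

**Quantum pulses.** A quantum pulse consists of $n$ two-mode squeezed vacua $\sqrt{1-c}\sum_j c^{j/2}|j,j\rangle$. Each signal mode has $N_S=c/(1-c)$ photons on average, so $N=nN_S$. The signals cross the channel and the idlers are stored.

For each pair, the receiver first measures the idler photon number minus the signal photon number. This is the number $\ell_i$ of lost photons, and we call $\ell=(\ell_1,\dots,\ell_n)$ the *loss record*. The $\ell_i$ are independent geometric variables with mean $(1-\eta)N_S$.

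Put $x=c\eta$. Given $\ell_i$, pair $i$ is in a pure state proportional to $\sum_k \binom{k+\ell_i}{k}^{1/2}x^{k/2}|k,k+\ell_i\rangle$. Take the product over the pairs and collect the terms with $k$ surviving photons in total. The result again has the form (1), with the negative binomial law

$$f_\eta(k)=\binom{k+r-1}{k}x^k(1-x)^r,\qquad r=n+\sum_i\ell_i. \tag{2}$$

The orthonormal vectors $|k\rangle$ now depend on $\ell$, but they do not depend on $\eta$. We regard a classical pulse as having an empty loss record.

### 2.2 Shift operators

For an integer $j\ge0$, define

$$Y_j(k)=\frac{f_\eta(k-j)}{f_\eta(k)},$$

with $f_\eta=0$ on negative integers. We view $Y_j$ both as a diagonal operator and as a random variable with $k\sim f_\eta$. Its mean, given $\ell$, is $1$.

**Lemma 1.** *For both kinds of pulse the following hold.*

1. *For every $\eta'$ and every loss record, $\langle\psi_\eta|Y_j|\psi_{\eta'}\rangle=(\eta'/\eta)^{j/2}\langle\psi_\eta|\psi_{\eta'}\rangle$.*
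2. *The mean of $\mathrm{Var}(Y_1\mid\ell)$ is at most*
$$v=\frac1{N\eta}\quad\text{(classical)},\qquad v=\frac{1-c\eta}{(n-2)N_S\,\eta}\quad\text{(quantum, } n\ge3).$$
3. *Let $w=1/(N\eta)$ for a classical pulse and $w=(1-x)^2/(xr)$ for a quantum pulse. For fixed $\eta,c,i,j$, as $w\to0$,*
$$\mathbb E[Y_iY_j\mid\ell]=1+ijw+O(w^{3/2}).$$

The proof is in Appendix A. Part 1 is an exact identity, and it will make our receivers errorless. The factor $1-c\eta$ in part 2 is the source of the quantum speedup.

## 3 Bridge Construction for a Network

### 3.1 Probes and bridges

We use the network model of [1]. The network is a graph $(V,E)$ with a set of monitors, and link $e$ has known nominal transmissivity $\eta_e\in(0,1)$. A probe $P$ is a walk whose endpoints are monitors. Let $m_P(e)$ count its traversals of $e$, and let $\eta_P=\prod_e\eta_e^{m_P(e)}$. For a finite probe set $\mathcal P$, let $A$ be the matrix with rows $m_P$.

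The *state* of the network is a vector $\theta\in\mathbb R^E$. Link $e$ then has transmissivity $\eta_e\exp(-\theta_e)\le1$, and probe $P$ has transmissivity

$$\eta_P(\theta)=\eta_P\exp(-m_P\cdot\theta).$$

Link $e$ is *healthy* if $\theta_e=0$. A drop by a factor $\eta_d$ corresponds to $\theta_e=-\log\eta_d>0$.

**Definition 1.** A *bridge* for link $e$ is a vector $z\in\mathbb Z^{\mathcal P}$ such that $z\cdot A\theta=q\theta_e$ for all $\theta$, where $q$ is a positive integer.

Every link has a bridge if and only if $A$ has full column rank. We assume full column rank unless we say otherwise.

### 3.2 A bridge for every link

Give link $e$ the weight $-\log\eta_e$, and grow a shortest-path forest rooted at the monitors. For a link $e$, let $u$ be an endpoint nearest to the monitors. The probe $P_e$ follows the forest from the root to $u$, crosses $e$, and returns the same way.

**Lemma 2.** *In a connected network with at least one monitor, the $|E|$ probes $P_e$ give every link a bridge with $q=2$. Each bridge uses at most two probes, which start and end at the same monitor. Each probe occurs in at most $d_{\max}$ bridges, where $d_{\max}$ is the maximum degree.*

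*Proof.* If $u$ is a monitor, then $m_{P_e}\cdot\theta=2\theta_e$. Otherwise let $e'$ be the forest link from $u$ to its parent. Then $(m_{P_e}-m_{P_{e'}})\cdot\theta=2\theta_e$. A probe occurs only in bridges of links incident to the vertex at which it turns around. ∎

Loop-back probes also appear in [1], and identifying probe sets are constructed in [3]. What is new here is how the returning light is measured.

## 4 Errorless Detection and Localization in a Network

We formulate the problem and give lower bounds in § 4.1. Two receivers follow in § 4.2 and § 4.3.

### 4.1 The localization problem

In time slot $t$ the network is in state $\theta(t)$. The sequence of states is deterministic and unknown, so links may change at different times and by different amounts.

**Schemes.** In each slot, a *scheme* sends finitely many optical modes along each probe. These may be entangled with each other and with a quantum memory. The scheme then applies any quantum instrument to the outputs and the memory, and *reports* a possibly empty set of links. Conditional on earlier reports, it may send at most $N_P>0$ photons on average along $P$ in a slot.

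A scheme is *classical* if it sends coherent states whose amplitudes are chosen from classical data. Its receiver and memory remain unrestricted.

**Reliability.** Monitoring continues after a report, since a repaired link may fail again. A report on $e$ is *wrong* if $e$ was healthy in every slot since the previous report on $e$, or since the start if there was none.

A scheme is *errorless* if it never makes a wrong report. It is *$\gamma$-reliable* if, for every sequence of nonnegative states and every $T$, it makes a wrong report in the first $T$ slots with probability at most $T/\gamma$. An errorless scheme that eventually reports each fault meets the false alarm and localization requirements of [1] for every $\gamma$.

**Delay.** Given a slot $\nu$, let $\tau_e\ge\nu$ be the next slot in which $e$ is reported. Since the size of a change is unknown, we ask for one guarantee that covers all small sizes.

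**Definition 2.** A scheme has *sensitivity* $g\in[0,\infty)^E$ *at scale* $\delta$ if

$$\mathbb E\Big[\sum_{t=\nu}^{\tau_e}\theta_e(t)^2\ \Big|\ \text{reports before }\nu\Big]\le\frac1{g_e} \tag{3}$$

for all $e$, all $\nu$, and all state sequences with entries in $[-\delta,\delta]$.

For a persistent change $\theta_e$ starting at $\nu$, this says that $\mathbb E[\tau_e-\nu+1]\le 1/(g_e\theta_e^2)$. The bound is a worst case over the change point, the past reports and the other links.

Define

$$J=\sum_{P\in\mathcal P}N_P\,\kappa_P\,m_Pm_P^{\mathsf T},\qquad
\kappa_P=\begin{cases}\eta_P/(1-\eta_P)&\text{for general schemes},\\ \eta_P&\text{for classical schemes}.\end{cases} \tag{4}$$

We write $J^{\mathrm Q}$ and $J^{\mathrm C}$ when the distinction matters. They are the quantum Fisher information matrices per slot of optimal probes [12] and of coherent states, respectively, although our proofs do not use this fact. Each theorem below holds for both classes of schemes, with the corresponding $J$.

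**Theorem 1 (Delay lower bounds).** *Consider a family of $\gamma$-reliable schemes with $\gamma\to\infty$, and fix $\delta>0$.*

1. *If they have sensitivity $g$ at scale $\delta$, then $4\,\mathrm{diag}(g)\preceq J$.*
2. *If (3) is required only for nonnegative states, then $4\,\mathrm{diag}(g)\preceq 2J$.*
3. *Suppose that link $e$ alone suffers a persistent drop $\theta_e=\varepsilon$ from slot $\nu=1$. Then the first report on $e$ satisfies*
$$\liminf_{\gamma\to\infty}\mathbb E[\tau_e]\ge(1-O(\varepsilon))\,\frac{4\,(J^{-1})_{ee}}{\varepsilon^2}.$$
4. *Suppose the schemes may instead divide a total of $B$ photons per slot adaptively among the probes. Then part 1 holds for some fixed allocation $N_P\ge0$ with $\sum_PN_P=B$.*

The proof is in Appendices B.1 and B.2. Part 3 involves neither repeated reports nor changes of both signs.

### 4.2 A receiver for faults of any size

The following test is run in every slot for every link $e$, using a bridge $z$ for $e$. The budget of each probe is divided in any fixed positive proportions among the pulses that use it.

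**Algorithm 1 (Bridge test).**

1. Send $|z_P|$ independent pulses along each probe $P$.
2. Measure the loss records. Let $\Psi_\theta$ denote the product of the conditional states (1) when the network is in state $\theta$.
3. Measure the projector onto the closed span of $\{\Psi_{\theta'}: z\cdot A\theta'=0\}$.
4. Report $e$ if the outcome is the orthogonal complement.

For two classical pulses, one may picture an interferometer whose dark port stays dark under any loss common to both arms.

**Theorem 2 (Errorless localization with bounded delay).** *Algorithm 1 is errorless. Suppose that from slot $\nu$ the network is in any state $\theta$ with $\theta_e\ne0$. Then, whatever happened before $\nu$,*

$$\mathbb E[\tau_e-\nu]\le\frac{V_-+\rho^2V_+}{(1-\rho)^2},\qquad \rho=\exp(-q\theta_e/2). \tag{5}$$

*Here $V_\pm=\prod_i(1+v_i)-1$, where the product is over the pulses on probes with $\pm z_P>0$. The number $v_i$ is given by Lemma 1(2) at the transmissivity $\eta_P(\theta)$.*

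*Proof.* If $\theta_e=0$, the received state lies in the span, so $e$ is not reported.

Now let $\theta_e\neq0$, and fix the loss records. Define the operators $Y_1$ at the true transmissivities. Let $Y^\pm$ be their product over the pulses with $\pm z_P>0$, and put

$$\chi=(Y^--\rho Y^+)\Psi_\theta.$$

By Lemma 1(1), whenever $z\cdot A\theta'=0$,

$$\frac{\langle\Psi_\theta|Y^+|\Psi_{\theta'}\rangle}{\langle\Psi_\theta|Y^-|\Psi_{\theta'}\rangle}=\exp\big(-z\cdot A(\theta'-\theta)/2\big)=\frac1\rho.$$

Hence $\chi$ is orthogonal to the span. The variables $Y^+$ and $Y^-$ are independent with mean $1$. The conditional probability of a report is therefore at least

$$\frac{|\langle\chi|\Psi_\theta\rangle|^2}{\|\chi\|^2}=\frac{(1-\rho)^2}{(1-\rho)^2+\mathrm{Var}\,Y^-+\rho^2\,\mathrm{Var}\,Y^+}.$$

By independence of the pulses and Lemma 1(2), the mean of $\mathrm{Var}\,Y^\pm$ over the loss records is at most $V_\pm$. By Jensen's inequality, the report probability $p$ satisfies $1/p-1\le(V_-+\rho^2V_+)/(1-\rho)^2$. Slots are independent, so $\mathbb E[\tau_e-\nu]=1/p-1$. ∎

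For the bridges of Lemma 2, $\rho=\eta_d$, and each $V_\pm$ is a single $v_i$ or zero. The vector $\chi$ appears only in the analysis, so the receiver need not know $\theta$.

**The probe sets of [1].** The test also applies to every instance accepted by FL-CUSUM, even if $A$ is rank deficient. Suppose that $|E|\ge2$, that at most one link is faulty, and that the columns $A_e$ of $A$ are nonzero with distinct supports.

For each ordered pair $e\ne f$, the columns $A_e$ and $A_f$ are linearly independent. So there is an integer vector $z$ with $z\cdot A_f=0<z\cdot A_e$. By the proof above, its test never fires when the network is healthy or $f$ is faulty. It fires with a fixed positive probability per slot when $e$ is faulty.

Run all these tests, strike out $f$ when one of its tests fires, and report the last remaining link. This rule is errorless and has finite expected delay. By [1, Theorem 1], its speedup over FL-CUSUM is therefore unbounded as $\gamma\to\infty$.

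### 4.3 An optimal receiver for weak faults

Algorithm 1 spends separate photons on each link. To meet Theorem 1, we use the same pulses for all links. Take bridges $z_e$ with a common $q$, and write $z_e^\pm$ for their positive and negative parts. For $a\in\mathbb Z_{\ge0}^{\mathcal P}$, let $Y^a$ be the product over $P$ of the operator $Y_{a_P}$ on probe $P$, defined at the nominal transmissivity.

**Algorithm 2 (Joint bridge test).** In each slot, do nothing with probability $1-1/R$. Otherwise:

1. Send one pulse of mean photon number at most $RN_P$ along each probe $P$.
2. Measure the loss records, and report nothing if they are atypical.
3. Form the vectors $\chi_e=\frac2q\big(Y^{z_e^-}-Y^{z_e^+}\big)\Psi_0$.
4. Apply the measurement with elements $(1+\alpha)Rg_e|\chi_e\rangle\langle\chi_e|$ for $e\in E$, completed by an inconclusive outcome. Report $e$ on outcome $e$.

Appendix B.3 specifies the bridges, the pulses, the typical records and the constants $R$ and $\alpha$, and proves the following.

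**Theorem 3 (Matching upper bound).** *If $4\,\mathrm{diag}(g)\prec J$, then Algorithm 2 with suitable parameters is an errorless scheme with sensitivity $g$ at some scale $\delta>0$.*

Theorems 1(1) and 3 determine the attainable sensitivities up to the boundary of the region. Taking all $g_e$ equal gives the quantum speedup.

**Corollary 1 (The quantum speedup).** *For weak changes and $\gamma\to\infty$, the best delay that can be guaranteed uniformly over the links is asymptotic to $4/(\lambda_{\min}(J)\,\theta_e^2)$. The speedup of general schemes over classical schemes is*

$$s=\frac{\lambda_{\min}(J^{\mathrm Q})}{\lambda_{\min}(J^{\mathrm C})},\qquad \frac1{1-\min_P\eta_P}\le s\le\frac1{1-\max_P\eta_P}.$$

The bounds on $s$ follow by comparing the terms of (4). In particular, $s>1$ in every network.

**A single drop.** If $g$ is supported on one link $e$, the condition of Theorem 3 reads $4g_e<1/(J^{-1})_{ee}$. Hence Theorem 1(3) is tight for each link.

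For the probes of Lemma 2, one scheme comes close to that bound on all links at once. The matrix $J^{-1}$ is a positive combination of the outer products of the columns of $A^{-1}$, and each column has at most $d_{\max}$ nonzero entries. The Cauchy–Schwarz inequality gives $J^{-1}\preceq d_{\max}\,\mathrm{diag}\big((J^{-1})_{ee}\big)$. So every link can be served asymptotically within a factor $d_{\max}$ of Theorem 1(3).

**Allocating the power.** By Theorem 1(4), moving power between probes adaptively does not improve the sensitivity. The best uniform guarantee is found by maximizing $\lambda_{\min}(J)$ subject to $\sum_PN_P=B$. This is a semidefinite program, known in statistics as E-optimal design.

## 5 Evaluation on a Fat-Tree Network

We evaluate the formulas for the 48-link fat-tree of [1], using its 48 loop-back probes. We take $\eta_e=0.9$ and $N$ photons per probe. No simulation is involved.

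The probes form 16 link-disjoint chains, each consisting of three nested probes at one monitor. Each monitor can therefore run Algorithm 2 on its own. For one chain,

$$4NJ^{-1}=\begin{pmatrix}b_1&-b_1&0\\-b_1&b_1+b_2&-b_2\\0&-b_2&b_2+b_3\end{pmatrix},$$

where $b_i=0.9^{-2i}$ for classical schemes and $b_i=0.9^{-2i}-1$ for general schemes.

The table gives leading-order delays for a weak drop on a top-tier link, in units of $1/(N\theta_e^2)$. The first row uses the first-order formula of [1] with threshold $h$. Its quantum entry uses the limit of long entangled blocks.

| | Classical probes | Quantum probes |
|---|---|---|
| FL-CUSUM: $b_3h/2$ | $0.94\,h$ | $0.44\,h$ |
| Algorithm 2, all links at once: largest eigenvalue | $4.82$ | $1.71$ |
| Theorem 1(3), one drop and one report: $b_2+b_3$ | $3.41$ | $1.41$ |

The quantum speedup is $s\approx2.8$. At the threshold $h=50$ considered in [1], the quantum entry for FL-CUSUM is about 13 times that of Algorithm 2. With quantum probes, Algorithm 2 is also about twice as fast as any reliable classical scheme on these probes, even one that watches only the faulty link.

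## 6 Related Work

The closest work is [1], which builds on [2]. The follow-up [3] uses Fisher information matrices of homodyne data to evaluate the estimation of link transmissivities. Squeezing-enhanced loss change detection has since been demonstrated experimentally [14]. Quantum limits on change detection are studied in [6], and entangled probes for a loss change on one channel in [7].

Localization from given classical observations is known as sequential change diagnosis [5]. Warner and Fellouris [4] bound the misidentification probability of the rule underlying FL-CUSUM, under conditions on the divergences. Delays in this literature grow as $\log\gamma$. We change the probes and the receiver, so our results do not settle the conjecture of [1] about FL-CUSUM itself.

Zero-error optical tests are well established. Takeoka, Ban and Sasaki [8] sense loss unambiguously with coherent, squeezed and two-mode squeezed light. Dark ports are used to identify unknown coherent states in [13]. Zhuang and Pirandola [9] use entangled probes and nulling to find one known anomalous channel among separately accessible channels. Llorens et al. [10] identify several anomalous states without error.

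Algorithm 2 follows the dual-vector construction for unambiguous discrimination of pure states, whose feasibility is a semidefinite condition [11]. The likelihood ratios $Y_j$ are in the spirit of the Chapman–Robbins bound [15]. The weight $\eta/(1-\eta)$ is the known quantum limit for estimating loss [12].

To our knowledge, the following are new: entangled tests that cancel unknown losses on all other links exactly, the converse for adaptive schemes that make many reports, and the resulting delay region.

## 7 Conclusion

Any number of loss changes in an optical network can be localized without error and with bounded delay. For weak changes, one matrix inequality describes the best delays, and quantum probes beat laser light whatever receiver the latter uses.

These results are ultimate limits. They assume pure loss, stable phases, lossless idler storage and ideal measurements, which is more demanding than the homodyne receivers of [1]. Algorithm 2 also sends its photons in rare bright pulses, as a constraint on mean power allows. With background noise, exact zero error is lost and the delay again grows with $\gamma$. The optimal delays in that setting remain open, as does the factor of two between Theorems 1(2) and 3.

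## A Properties of the Shift Operators (Proof of Lemma 1)

**Part 1.** For both laws, $f_{\eta'}(k)/f_\eta(k)$ is a constant times $(\eta'/\eta)^k$. The left side of the identity equals $\sum_kf_\eta(k-j)\sqrt{f_{\eta'}(k)/f_\eta(k)}$. Replacing $k$ by $k+j$ gives the right side.

**Parts 2 and 3 for classical pulses.** Here $Y_j=w^j\,k(k-1)\cdots(k-j+1)$. The factorial moments of the Poisson law give

$$\mathbb E[Y_iY_j]=\sum_{a\ge0}\binom ia\binom ja a!\,w^a,$$

which implies both parts.

**Part 2 for quantum pulses.** The identity $\binom{k+r-1}{k}/(k+r-1)=\binom{k+r-2}{k}/(r-1)$ shows that, under (2),

$$\mathbb E\frac1{k+r-1}=\frac{1-x}{r-1},\qquad \mathbb E\frac1{(k+r-1)(k+r-2)}=\frac{(1-x)^2}{(r-1)(r-2)}. \tag{6}$$

We have $Y_1(k)=k/(x(k+r-1))$ and $\mathbb E[Y_1(k)^2]=\mathbb E[Y_1(k+1)]$. Therefore

$$\mathrm{Var}(Y_1\mid\ell)=\mathbb E[Y_1(k+1)-Y_1(k)]=\frac{r-1}x\,\mathbb E\frac1{(k+r)(k+r-1)}\le\frac{(1-x)^2}{x(r-2)}.$$

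The total $\sum_i\ell_i$ has the law (2) with $r$ replaced by $n$ and $1-x$ replaced by $(1-c)/(1-x)$. Since $r\ge n$, the first identity in (6) gives

$$\mathbb E\frac1{r-2}\le\frac{n-1}{n-2}\,\mathbb E\frac1{r-1}=\frac{1-c}{(1-x)(n-2)}.$$

Combining the two bounds, with $x=c\eta$ and $N_S=c/(1-c)$, proves the claim.

**Part 3 for quantum pulses.** For $r>j$,

$$Y_j=x^{-j}\prod_{a=0}^{j-1}\frac{k-a}{k+r-1-a}=x^{-j}\varphi(k/r)^j+O(1/r)$$

uniformly in $k$, where $\varphi(y)=y/(1+y)$. The function $\varphi^j$ has bounded second derivative on $[0,\infty)$. At $y_0=x/(1-x)$ we have $\varphi(y_0)=x$ and $\varphi'(y_0)=(1-x)^2$.

The variable $k$ is a sum of $r$ independent geometric variables, each with mean $y_0$ and variance $x/(1-x)^2$. In particular, $\mathbb E(k/r-y_0)^4=O(r^{-2})$. Taylor's theorem now gives, in $L^2$,

$$Y_j-1=j\xi+O(1/r),\qquad \xi=\frac{(1-x)^2}{x}\Big(\frac kr-y_0\Big).$$

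Since $\mathbb E\xi^2=w$ and $\mathbb EY_i=\mathbb EY_j=1$, the claim follows. ∎

## B Proofs Related to Errorless Detection and Localization

### B.1 Counting reliable reports

**Lemma 3.** *There are constants $C,\delta_0>0$, depending only on $A$ and the $\eta_P$, with the following property. Fix $T$, a set $U\subseteq E$ and $\delta\le\delta_0$. Let $\theta,\theta'$ be state sequences with entries in $[-\delta,\delta]$, such that $\theta'_e(t)=0$ for all $e\in U$ and all $t$.*

*Consider $\gamma$-reliable schemes with uniformly bounded mean photon number per slot. Let $K$ count the reports on links of $U$ in the first $T$ slots. Let $\bar N_{P,t}$ be the mean photon number sent along $P$ in slot $t$ under $\theta$. Then, as $\gamma\to\infty$,*

$$\mathbb E_\theta K\le\frac{1+C\delta}4\sum_{t\le T}\sum_P\bar N_{P,t}\,\kappa_P\,d_{P,t}^2+o(1),\qquad d_{P,t}=m_P\cdot(\theta(t)-\theta'(t)). \tag{7}$$

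*Proof.* Steps 1 to 4 treat general schemes.

**Step 1: holomorphic amplitudes.** A loss channel with complex amplitude transmissivity $a$, where $|a|<1$, is described by the isometry

$$|j\rangle\mapsto\sum_\ell(1-|a|^2)^{\ell/2}\binom j\ell^{1/2}a^{j-\ell}\,|j-\ell\rangle|\ell\rangle_{\mathrm{env}}.$$

On any finite number of modes, the part of the isometry in which $\ell$ photons are lost in total is thus $(1-|a|^2)^{\ell/2}W_\ell(a)$. The operator $W_\ell(a)$ has polynomial matrix entries and norm at most $(1-|a|^2)^{-\ell/2}$, so it is holomorphic in $a$.

Allow complex state sequences $\vartheta\in\mathbb C^{E\times T}$, with $a_{P,t}=\sqrt{\eta_P}\exp(-m_P\cdot\vartheta(t)/2)$. Let $\Omega$ be the convex open set on which all $|a_{P,t}|<1$.

Purify the scheme. Between channel uses it then applies one contraction for each possible set of reports, and these contractions do not depend on $\vartheta$. A *history* $\omega$ lists the reports and the numbers $\ell_{P,t}$ of photons lost on each probe in each slot. The scheme need not observe these numbers. The probability of $\omega$ is

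$$\|F_\omega(\vartheta)\|^2H_\omega(\vartheta),\qquad H_\omega=\prod_{P,t}(1-|a_{P,t}|^2)^{\ell_{P,t}},$$

where $F_\omega$ is a holomorphic vector-valued function on $\Omega$. These probabilities sum to $1$ at every point of $\Omega$.

Put $\vartheta_\zeta=\theta'+\zeta(\theta-\theta')$. For small $\delta_0$, this lies in $\Omega$ whenever $|\zeta|\le2$. Let $b_{P,t}$ be the maximum of $y/(1-y)^2$ over this disc, where $y=|a_{P,t}(\vartheta_\zeta)|^2$. Define

$$L(\omega)=\frac14\sum_{P,t}\ell_{P,t}\,b_{P,t}\,d_{P,t}^2.$$

We have $\mathbb E_\theta\ell_{P,t}=(1-\eta_P(\theta(t)))\bar N_{P,t}$. Also $y=\eta_P(1+O(\delta))$ on the disc, so

$$b_{P,t}\,\big(1-\eta_P(\theta(t))\big)\le(1+C\delta)\frac{\eta_P}{1-\eta_P}.$$

Here $C$ and $\delta_0$ depend only on $A$ and on an upper bound, less than $1$, for the $\eta_P$. It now suffices to prove that $\limsup_{\gamma\to\infty}(\mathbb E_\theta K-\mathbb E_\theta L)\le0$.

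**Step 2: the limit $\gamma\to\infty$.** Take a sequence of schemes along which the limit superior is attained. Replace each $F_\omega$ by its scalar component along $F_\omega(\theta)$, or by zero if $F_\omega(\theta)=0$. This preserves the probabilities at $\theta$ and can only decrease them elsewhere.

The scalar functions are bounded by $H_\omega^{-1/2}$. By Montel's theorem and a diagonal argument, along a subsequence they converge to holomorphic functions $\phi_\omega$, for all of the countably many $\omega$. Put $p_\vartheta(\omega)=|\phi_\omega(\vartheta)|^2H_\omega(\vartheta)$. Fatou's lemma gives

$$\sum_\omega p_\vartheta(\omega)\le1\qquad\text{for all }\vartheta\in\Omega. \tag{8}$$

The photon bound makes the laws at $\theta$ tight, so $p_\theta$ is a probability law. Since $K$ is bounded, its mean converges to its mean under $p_\theta$. By Fatou's lemma, the mean of $L$ under $p_\theta$ is at most the limit inferior of its means. It remains to show that $\mathbb EK\le\mathbb EL$ under $p_\theta$.

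**Step 3: each report gives a zero.** Suppose that $\omega$ reports $e\in U$ in slot $t$, and that the previous report on $e$ was in slot $t'$. Take $t'=0$ if there was none. Associate with this report the block of variables $\vartheta_e(t'+1),\dots,\vartheta_e(t)$.

If $\vartheta$ is real, nonnegative and zero on this block, then the report is wrong. The history has probability at most $T/\gamma$, so $\phi_\omega(\vartheta)=0$. By the identity theorem, $\phi_\omega$ vanishes at every point of $\Omega$ that is zero on the block.

The $K(\omega)$ blocks are disjoint, and $\theta'$ is zero on all of them. Every monomial in the Taylor series of $\phi_\omega$ at $\theta'$ therefore contains a variable from each block. Hence $\zeta^{-K(\omega)}\phi_\omega(\vartheta_\zeta)$ is holomorphic on $|\zeta|\le2$.

**Step 4: counting the zeros.** Fix $1<\sigma\le2$. Let $\mu$ be the harmonic measure on the circle $|\zeta|=\sigma$, seen from $\zeta=1$. Every subharmonic function $u$ on the closed disc satisfies $\int u\,d\mu\ge u(1)$.

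Let $p_\theta(\omega)>0$. Taking $u=\log|\zeta^{-K}\phi_\omega(\vartheta_\zeta)|^2$ gives

$$\int\log|\phi_\omega(\vartheta_\zeta)|^2\,d\mu\ge\log|\phi_\omega(\theta)|^2+K\log\sigma^2.$$

The Laplacian in $\zeta$ of $\log(1-|a_{P,t}|^2)$ is $-d_{P,t}^2\,y/(1-y)^2\ge-b_{P,t}d_{P,t}^2$. The Laplacian of $|\zeta|^2$ is $4$. So $\log H_\omega(\vartheta_\zeta)+L|\zeta|^2$ is subharmonic, and

$$\int\log H_\omega(\vartheta_\zeta)\,d\mu\ge\log H_\omega(\theta)-(\sigma^2-1)L.$$

Adding the two inequalities and applying Jensen's inequality yields

$$\int p_{\vartheta_\zeta}(\omega)\,d\mu\ge p_\theta(\omega)\,\sigma^{2K}\exp\big(-(\sigma^2-1)L\big).$$

Sum over $\omega$, use (8), and apply Jensen's inequality once more. This gives $\mathbb EK\cdot\log\sigma^2\le(\sigma^2-1)\,\mathbb EL$. Letting $\sigma\downarrow1$ proves (7) for general schemes.

**Step 5: classical schemes.** Fix $\beta\in(0,1)$. Multiply every $\eta_P$ by $\beta$, and divide every transmitted amplitude by $\sqrt\beta$. The receiver of a classical scheme sees exactly the same states as before.

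Steps 1 to 4 hold for arbitrary numbers $\eta_P\in(0,1)$, so they apply to the rescaled system with the same $C$ and $\delta_0$. They give (7) with $\kappa_P=\eta_P/(1-\beta\eta_P)$. Now let $\beta\to0$. ∎

### B.2 Delay lower bounds (proof of Theorem 1)

The reports on $e$ cut time into cycles. If $K_e$ reports occur by slot $T$, then at most $K_e+1$ cycles start by slot $T$. Applying (3) at the start of each cycle gives

$$\mathbb EK_e\ge g_e\sum_{t\le T}\theta_e(t)^2-1. \tag{9}$$

**Part 1.** Let $u$ be a unit vector and let $\varepsilon>0$ be small. Apply Lemma 3 with $\theta(t)=\varepsilon u$, $\theta'=0$ and $U=E$. Together with (9), it gives

$$T\varepsilon^2\sum_eg_eu_e^2-|E|\le\frac{1+C\varepsilon}4\,T\varepsilon^2\,u^{\mathsf T}Ju+o(1).$$

Let $\gamma\to\infty$, then $T\to\infty$, then $\varepsilon\to0$.

**Part 2.** Take instead $\theta(t)=\varepsilon u^+$, $\theta'(t)=\varepsilon u^-$ and $U=\{e:u_e>0\}$. The same argument gives $4\sum_{e\in U}g_eu_e^2\le u^{\mathsf T}Ju$. Add the corresponding inequality for $-u$.

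**Part 3.** Modify each scheme so that it stops sending and reporting after its first report on $e$. It remains $\gamma$-reliable, and $\bar N_{P,t}\le N_P\Pr[\tau_e\ge t]$.

Let $\mathbf 1_e$ be the unit vector of link $e$, and put $u=J^{-1}\mathbf 1_e/(J^{-1})_{ee}$. Then $u_e=1$ and $u^{\mathsf T}Ju=1/(J^{-1})_{ee}$. Apply Lemma 3 with $\theta(t)=\varepsilon\mathbf 1_e$, $\theta'(t)=\varepsilon(\mathbf 1_e-u)$ and $U=\{e\}$. With Markov's inequality, it gives

$$1-\frac{\mathbb E\tau_e}T\le\Pr[\tau_e\le T]\le\frac{(1+O(\varepsilon))\,\varepsilon^2}{4(J^{-1})_{ee}}\,\mathbb E\tau_e+o(1).$$

Let $\gamma\to\infty$ and then $T\to\infty$.

**Part 4.** Write $J(N)$ for the matrix (4) under the allocation $N=(N_P)$. Let $Z$ be a real positive semidefinite matrix of trace $1$. Draw $u_1,\dots,u_T$ independently from an orthonormal eigenbasis of $Z$, with the eigenvalues as probabilities, and set $\theta(t)=\varepsilon u_t$.

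Apply (7) and (9) to each of the finitely many possible sequences, with $\theta'=0$ and $U=E$, and average. The number $\bar N_{P,t}$ depends only on $u_1,\dots,u_{t-1}$. So $(m_P\cdot u_t)^2$ may be replaced by its mean $m_P^{\mathsf T}Zm_P$. Taking limits as in part 1 gives

$$4\,\mathrm{Tr}(\mathrm{diag}(g)Z)\le B\max_P\kappa_P\,m_P^{\mathsf T}Zm_P=\max_N\mathrm{Tr}(J(N)Z).$$

This holds for every $Z$. By the minimax theorem, a single allocation $N$ satisfies $\mathrm{Tr}\big((J(N)-4\,\mathrm{diag}(g))Z\big)\ge0$ for all $Z$. ∎

### B.3 Delay upper bound (proof of Theorem 3)

**Choosing the bridges.** Let $W$ be the diagonal matrix with entries $W_P=N_P\eta_P$ for classical pulses and $W_P=N_P\eta_P/(1-c\eta_P)$ for quantum pulses. Put $\tilde J=A^{\mathsf T}WA$ and $G=\mathrm{diag}(g)$.

In the classical case $\tilde J=J$, and in the quantum case $\tilde J\to J$ as $c\to1$. Fix $c$ so that $4G\prec\tilde J$. This is equivalent to $4G^{1/2}\tilde J^{-1}G^{1/2}\prec I$.

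The matrix $X_0=\tilde J^{-1}A^{\mathsf T}W$ satisfies $X_0A=I$ and $X_0W^{-1}X_0^{\mathsf T}=\tilde J^{-1}$. Since $A$ is an integer matrix, its rational left inverses are dense among its left inverses. We can therefore fix a rational $X$ with $XA=I$, and a number $\alpha>0$, such that

$$4(1+\alpha)\,G^{1/2}XW^{-1}X^{\mathsf T}G^{1/2}\prec I. \tag{10}$$

Let $q$ be a common denominator of the entries of $X$. The rows $z_e$ of $qX$ are bridges.

**Choosing the pulses.** A classical pulse on $P$ has $RN_P$ photons. The parameter $w_P$ of Lemma 1(3) then equals $1/(RW_P)$.

A quantum pulse on $P$ has $\lfloor RN_P/N_S\rfloor$ pairs. Call the loss records *typical* if

$$\Big|\frac{r_P}R-\frac{N_P(1-c\eta_P)}c\Big|\le R^{-1/3}\qquad\text{for all }P.$$

Under $\theta=0$, the variable $r_P/R$ has mean $N_P(1-c\eta_P)/c+O(1/R)$ and variance $O(1/R)$. By Chebyshev's inequality, the records are typical with probability tending to $1$. Moreover $Rw_P\to1/W_P$, uniformly over typical records.

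In both cases the photon budget is respected, because pulses are sent with probability $1/R$.

**The measurement is valid.** By Lemma 1(3) and the independence of the probes,

$$\langle Y^a\Psi_0|Y^b\Psi_0\rangle=1+\sum_Pa_Pb_Pw_P+O(R^{-3/2}).$$

The constant terms cancel in the Gram matrix $\Gamma_{ef}=\langle\chi_e|\chi_f\rangle$. Hence $R\Gamma\to4XW^{-1}X^{\mathsf T}$, uniformly over typical records.

By (10), we can fix $R$ so large that $(1+\alpha)R\,G^{1/2}\Gamma G^{1/2}\preceq I$ for every typical record. This matrix has the same nonzero eigenvalues as $\sum_e(1+\alpha)Rg_e|\chi_e\rangle\langle\chi_e|$. So step 4 of Algorithm 2 is a valid measurement. We also take $R$ large enough that $(1+\alpha)\Pr_0[\text{typical}]>1$.

**The scheme is errorless.** Lemma 1(1) gives the exact identity

$$\langle\chi_e|\Psi_\theta\rangle=\frac2q\big(1-\exp(-q\theta_e/2)\big)\exp(-z_e^-\cdot A\theta/2)\,\langle\Psi_0|\Psi_\theta\rangle.$$

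It vanishes when $\theta_e=0$, whatever the state of the other links.

**The sensitivity.** In a slot with state $\theta$, link $e$ is reported with probability

$$p_e(\theta)=(1+\alpha)\,g_e\Big[\frac2q\big(1-\exp(-q\theta_e/2)\big)\Big]^2\exp(-z_e^-\cdot A\theta)\sum_{\ell\text{ typical}}\Pr\nolimits_\theta[\ell]\,|\langle\Psi_0|\Psi_\theta\rangle|^2.$$

The sum has finitely many terms, each continuous in $\theta$, and it equals $\Pr_0[\text{typical}]$ at $\theta=0$. The bracket equals $\theta_e(1+O(\theta_e))$. Hence there is a $\delta>0$ such that $p_e(\theta)\ge g_e\theta_e^2$ for all $e$ whenever $\|\theta\|_\infty\le\delta$.

Slots are independent. So for every state sequence at this scale, and every past,

$$g_e\,\mathbb E\sum_{t=\nu}^{\tau_e}\theta_e(t)^2\le\sum_{t\ge\nu}\Pr[\tau_e\ge t]\,p_e(\theta(t))=\Pr[\tau_e<\infty]\le1.$$

This is (3). ∎
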